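# Cox rings of spherical varieties and the Gagliardi–Hofscheier inequality: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gagliardi computed the Luna–Vust invariants and the class group of the Cox ring of a spherical variety. He used them to prove that the Gagliardi–Hofscheier conjecture on complete spherical varieties is equivalent to a conjecture on factorial affine ones. We give short proofs of both results. The first follows from one coordinate chart. For the second we prove both conjectures directly, by computing the order of a Jacobian along an exceptional divisor of one blow-up. The proof uses no case analysis, no classification of spherical modules and no minimal model program.

## 1. Introduction

We work over an algebraically closed field $K$ of characteristic zero. Let $G$ be a connected reductive group with Borel subgroup $B$ and simple roots $S$. Let $X$ be a spherical $G$-variety with $\mathcal O(X)^*=K^*$ and open $B$-orbit $U$. We use the notation of [Ga].

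- $\mathcal M$ is the lattice of weights $\chi$ of $B$-semi-invariant rational functions $f_\chi$. Its rank is $\operatorname{rank}X$, and its dual is $\mathcal N$.
- $\Delta$ is the set of $B$-stable prime divisors. For $D\in\Delta$, define $\rho(D)\in\mathcal N$ by $\langle\rho(D),\chi\rangle=\operatorname{ord}_Df_\chi$.
- $\varsigma(D)$ is the set of $\alpha\in S$ that *move* $D$, meaning that $D$ is not stable under the minimal parabolic subgroup $P_\alpha$.
- $\mathcal V\subseteq\mathcal N_{\mathbb Q}$ is the cone of $G$-invariant valuations, and $\mathcal T=-\mathcal V^\vee$. The set $\Sigma$ of *spherical roots* consists of the primitive elements of $\mathcal M$ on the extremal rays of $\mathcal T$.

Let $R=\mathcal R(X)$ be the Cox ring, $Y=\operatorname{Spec}R$ and $\mathbb T=\operatorname{Spec}K[\operatorname{Cl}X]$. There is a good quotient $\pi$ by $\mathbb T$ from an open subset of $Y$ onto $X$. The action lifts to an action of a connected finite cover $G'$ of $G$ on $Y$, commuting with $\mathbb T$. Put $\overline G=G'\times\mathbb T^\circ$, with Borel subgroup $\overline B=B'\times\mathbb T^\circ$ over $B$.

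A bar denotes the invariants of the $\overline G$-variety $Y$. We write $x_D\in R$ for the canonical section of $D\in\Delta$. Put
$$\mathcal S=\{\alpha\in S:\ 2\alpha\in\Sigma\text{ and }\langle\rho(D),2\alpha\rangle\text{ is even for all }D\in\Delta\}.$$

**Theorem A** ([Ga, Theorem 1.1 and §2]).

1. *The weights $e_D$ of the $x_D$ form a basis of $\overline{\mathcal M}$ and generate the weight monoid of $Y$. Moreover $R^*=K^*$, and $\pi^*\chi=\sum_D\langle\rho(D),\chi\rangle e_D$ for $\chi\in\mathcal M$.*
2. *We have $\overline{\mathcal V}=\pi_*^{-1}(\mathcal V)$ and $\overline{\mathcal T}=\pi^*\mathcal T$.*
3. *The divisors $\pi^*D$ are reduced, and their sets of components partition $\overline\Delta$. A component $D'$ of $\pi^*D$ has $\overline\rho(D')=e_D^*$ and $\overline\varsigma(D')=\varsigma(D)$. There are two components if a root in $\mathcal S$ moves $D$, and one otherwise.*
4. *We have $\operatorname{Cl}Y\cong\mathbb Z^{\mathcal S}$. In particular, $R$ is factorial if and only if $\mathcal S=\emptyset$, and $\mathcal R(Y)$ is always factorial.*

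By part 1, the parity condition defining $\mathcal S$ says that $\alpha\in\overline{\mathcal M}$. This is the definition used in [Ga].

Let $\sum_D m_DD$ be Brion's anticanonical divisor, recalled in (F5) below. Call $\vartheta\in\mathcal T$ *feasible* if $m_D+\langle\rho(D),\vartheta\rangle\ge0$ for all $D\in\Delta$. Following [GH17], set
$$\wp(X)=\sup_{\vartheta\text{ feasible}}\ \sum_{D\in\Delta}\bigl(m_D-1+\langle\rho(D),\vartheta\rangle\bigr).$$
For factorial affine $X$, translating $\vartheta$ by $\sum m_De_D$ turns this into [Ga, Definition 1.5].

**Theorem B.**

1. *Let $X$ be a complete spherical variety. Then $\wp(X)\le\dim X-\operatorname{rank}X$, with equality if and only if $X$ is isomorphic to a toric variety.*
2. *Let $X$ be a factorial affine spherical variety with a $G$-fixed point. Then $\wp(X)\le\dim X-\operatorname{rank}X$, with equality if and only if $X$ is isomorphic to an affine space.*

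*In both cases, if equality fails then $\wp(X)\le\dim X-\operatorname{rank}X-1$.*

The two parts are Conjectures 1.6 and 1.7 of [Ga]. So Theorem B contains [Ga, Theorem 1.8], which asserts their equivalence.

### Previous work

Theorem A is due to Gagliardi, building on Brion's description of the Cox ring [Br07]. Termination of Cox ring iteration has since been proved for other classes of varieties by Braun [Bra] and Vezier [Ve].

Gagliardi's proof of the equivalence first passes to spherical skeletons, using [GH17, Theorem 6.11]. It then modifies the skeleton through a case analysis of spherical roots, and consults the list of multiplicity-free spaces for the equality case.

Theorem B(1) was conjectured in [GH17] and proved there for symmetric varieties. Bravi and Pezzini [BP] proved it for reductive generic stabilisers, and gave a classification-free proof of equality for spherical modules.

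Gagliardi, Hofscheier and Pearson proved Theorem B(1) in general [GHP25, GHP26], and the gap of size $1$ also appears in their work. Their proof has three stages:

- An algorithm on colored fans reduces to the $\mathbb Q$-Gorenstein case.
- That case is deduced from the characterisation of toric varieties by Brown, McKernan, Svaldi and Zong [BMSZ], which rests on the minimal model program.
- Equality is checked on 42 families of multiplicity-free spaces. The argument of [BP] can replace this check.

### What is new

The contribution is the proofs. Section 4 derives both parts of Theorem B from a single identity, (4.1), which gives the inequality, the gap and the equality case. This replaces both Gagliardi's reduction and the three stages above.

In Section 3, one chart gives the weight monoid and a presentation of $\operatorname{Cl}Y$. The factoriality of $\mathcal R(Y)$ follows without any Luna–Vust theory. Properties of colors enter only in the final count of components, where we follow [Ga].

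Some ideas in Section 4 have precedents.

- The upper bound is a form of the principle that the log canonical threshold of a maximal ideal is at most the dimension. Compare [Ko, 18.22] and, for the use of reductions of the maximal ideal, [TW].
- Such local bounds are applied at the vertex of a Cox ring in [BMSZ] and, for a different invariant, in [Pe].
- The maximiser in the equality case is the one found in [BP]. Here its feasibility follows directly from (4.1).

## 2. Standard facts

Facts (F1)–(F5) are the foundations on which the statements are built, and (F6) is classical. No result proved in [Ga], [GH17], [BP], [GHP25], [GHP26] or [BMSZ] is used.

**(F1) The Cox construction** ([ADHL, §§1.4–1.6 and Theorem 4.2.3.2]; [Br07] for finite generation). $Y$ is a normal affine variety with the actions described above. Over $X_{\rm reg}$ the map $\pi$ is a principal $\mathbb T$-bundle, and $Y\setminus\pi^{-1}(X_{\rm reg})$ has codimension at least two. We have $\operatorname{div}x_D=\pi^*D$. A variety with free finitely generated class group has a factorial Cox ring.

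**(F2) Rosenlicht's theorems** [Ro61, Ro63]. If a connected algebraic group acts on an irreducible variety, then every invertible regular function is semi-invariant. An orbit of a connected solvable linear group is isomorphic to some $\mathbb A^d\times\mathbb G_m^r$.

**(F3) Invariant valuations** [Kn]. An invariant valuation is determined by its image in $\mathcal N_{\mathbb Q}$, and $\mathcal V$ is a convex polyhedral cone. Each nonzero element of $\mathcal V$ is a positive multiple of $\operatorname{ord}_E$, for a $G$-stable prime divisor $E$ in some normal embedding of the open $G$-orbit. Invariant valuations extend to invariant valuations along equivariant maps of homogeneous spaces.

**(F4) Colors** ([Lu]; [Ti, §30]). A simple root $\alpha$ moves at most two elements of $\Delta$, and it moves two exactly when $\alpha\in\Sigma$. A spherical root proportional to $\alpha$ equals $\alpha$ or $2\alpha$. If $2\alpha\in\Sigma$, then $\alpha$ moves exactly one divisor $D_\alpha$, and $\varsigma(D_\alpha)=\{\alpha\}$.

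**(F5) Brion's form** ([Br97, §4]; [GH15, Theorem 1.2 and §4]). Let $P$ be the stabiliser of $U$, and let $\kappa_P$ be the sum of the roots of its unipotent radical. Up to a scalar, $X$ has a unique $B$-semi-invariant rational top form $\eta_X$ of weight $-\kappa_P$. It has a simple pole along every $G$-stable prime divisor of every normal embedding of the open $G$-orbit. The $m_D$ are defined by $\operatorname{div}\eta_X=-\sum m_DD$.

**(F6) Zariski–Nagata purity** [St, Tag 0BMB]. Consider a morphism from a normal variety to a smooth variety of the same dimension. If it is quasi-finite at a point and étale in codimension one near that point, then it is étale at that point.

## 3. Proof of Theorem A

### The chart

By (F2), $U\cong\mathbb A^d\times\mathbb G_m^r$, and its units are the scalar multiples of the $f_\chi$. Hence
$$d=\dim X-\operatorname{rank}X.$$
If $t_1,\dots,t_d$ are coordinates on $\mathbb A^d$, then the $f_\chi$ form a basis of $K[U]$ over $K[t_1,\dots,t_d]$. Since $U$ is affine and factorial, $X\setminus U=\bigcup_{D\in\Delta}D$, and the sequence
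$$0\longrightarrow\mathcal M\xrightarrow{\ \chi\,\mapsto\,\operatorname{div}f_\chi\ }\mathbb Z^\Delta\longrightarrow\operatorname{Cl}X\longrightarrow0\tag{3.1}$$
is exact.

Put $Y_0=\pi^{-1}(U)$. Its coordinate ring is $R[x_D^{-1}:D\in\Delta]$, whose part of degree zero is $K[U]$. For $a\in\mathbb Z^\Delta$, the monomial $x^a=\prod x_D^{a_D}$ is a unit of degree $[a]$. So the part of degree $[a]$ is $K[U]\,x^a$.

The rational functions $f_\chi$ and $x^{\operatorname{div}f_\chi}$ on $X$ have the same divisor, so they agree up to a scalar. By (3.1), the monomials of degree $[a]$ therefore form a basis of $K[U]\,x^a$ over $K[t_1,\dots,t_d]$. Summing over all degrees gives
$$K[Y_0]=K[t_1,\dots,t_d][x_D^{\pm1}:D\in\Delta],\qquad Y_0\cong\mathbb A^d\times\mathbb G_m^\Delta.\tag{3.2}$$

### The class group is free

The complement of $Y_0$ is the union of the divisors $\operatorname{div}x_D=\pi^*D$. Because $\pi$ is a principal bundle over $X_{\rm reg}$, these divisors are reduced and no two share a component. For the same reason, $\mathbb T$ permutes the components of each $\pi^*D$ transitively. Let $k_D$ be their number.

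By (3.2), $Y_0$ is factorial and its units are the scalar multiples of the monomials $x^a$. So $\operatorname{Cl}Y$ is the free group on the components of $Y\setminus Y_0$, modulo the divisors of the $x_D$:
$$\operatorname{Cl}Y=\bigoplus_{D\in\Delta}\mathbb Z^{k_D}/\mathbb Z(1,\dots,1)\cong\bigoplus_{D\in\Delta}\mathbb Z^{k_D-1}.\tag{3.3}$$
Also $x^a\in R$ if and only if $a\ge0$, so $R^*=K^*$. This already shows that $\mathcal R(Y)$ is defined and factorial.

### Weights and divisors

The group $B'\times\mathbb T$ is transitive on $Y_0$. As $Y_0$ is irreducible, the identity component $\overline B$ is also transitive. So the $\overline B$-semi-invariant rational functions are the units of $Y_0$, that is, the scalar multiples of monomials. Only the constants have weight zero. Since $f_\chi$ is proportional to $x^{\operatorname{div}f_\chi}$, part 1 follows.

It also follows that $\overline\Delta$ consists of the components $D'$ of the divisors $\pi^*D$, and that $\overline\rho(D')=e_D^*$.

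A connected subgroup of $\overline G$ stabilises $D$ if and only if it stabilises every component of $\pi^*D$. Since it commutes with $\mathbb T$, this holds if and only if it stabilises one component. Hence $\overline\varsigma(D')=\varsigma(D)$.

### The valuation cone

By (F3), $\pi_*\overline{\mathcal V}=\mathcal V$. By (3.1), an element of the kernel of $\pi_*\colon\overline{\mathcal N}_{\mathbb Q}\to\mathcal N_{\mathbb Q}$ is a homomorphism $u\colon\operatorname{Cl}X\to\mathbb Q$. It defines a $\overline G$-stable $\mathbb Q$-grading of the domain $R$. The lowest degree for this grading is an invariant valuation whose image is $u$.

Thus the convex cone $\overline{\mathcal V}$ contains $\ker\pi_*$, and so it equals $\pi_*^{-1}(\mathcal V)$. Dualising completes part 2.

### Counting components

If $\varsigma(D)=\emptyset$, the components of $\pi^*D$ are $\overline G$-stable and have the same image $e_D^*$. By (F3), $k_D=1$.

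The cones $\mathcal T$ and $\overline{\mathcal T}$ have the same rays. So (F4) gives, for $\alpha\in S$,
$$\alpha\in\overline\Sigma\iff\alpha\in\Sigma\ \text{ or }\ \alpha\in\mathcal S.$$

Suppose that $k_D\ge2$, and choose $\alpha\in\varsigma(D)$. Then $\alpha$ moves all components of $\pi^*D$. By (F4) for $Y$, we get $k_D=2$ and $\alpha\in\overline\Sigma$, and $\alpha$ moves no other element of $\Delta$. Hence $\alpha\notin\Sigma$, so $\alpha\in\mathcal S$ and $D=D_\alpha$.

Conversely, each $\alpha\in\mathcal S$ moves two elements of $\overline\Delta$, and both must lie over $D_\alpha$. This completes part 3. The $D_\alpha$ are distinct by (F4), so (3.3) gives part 4. ∎

## 4. Proof of Theorem B

We keep $d=\dim X-\operatorname{rank}X$ and put $n=\dim Y$. By (3.2), $n=d+|\Delta|$.

**Proposition.** *Suppose that $Y$ has a $\overline G$-fixed point $o$.*

- *If $Y$ is singular at $o$, then $\wp(X)\le d-1$.*
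- *If $Y$ is smooth at $o$, then $R$ is a polynomial ring in homogeneous variables, and $\wp(X)=d$.*

*Proof.* The case $n=0$ is trivial, so assume $n\ge1$. Let $\mathfrak m\subset R$ be the ideal of $o$. Each $x_D$ has nonzero weight, so $x_D\in\mathfrak m$. Put $\lambda=\sum m_De_D$, the weight of $x^m=\prod x_D^{m_D}$.

**Step 1: the Jacobian identity.** Over $X_{\rm reg}$, the relative tangent bundle of $\pi$ is trivialised by the $\overline G$-invariant vector fields coming from $\operatorname{Lie}\mathbb T$. So the canonical bundle of $\pi^{-1}(X_{\rm reg})$ is equivariantly the pullback of that of $X_{\rm reg}$.

Under this identification, $\pi^*\eta_X$ is a semi-invariant top form of weight $-\kappa_P$. The stabiliser of $Y_0$ is the preimage of $P$, so this form is $\eta_Y$. Its divisor is $-\sum m_D\pi^*D$. Hence
$$\omega=x^m\eta_Y$$
is regular and nowhere zero on $Y_{\rm reg}$.

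For algebraically independent $z_1,\dots,z_n\in R$, define the Jacobian $J\neq0$ by
$$dz_1\wedge\dots\wedge dz_n=J\omega.$$
It is regular on $Y_{\rm reg}$, so $J\in R$ by normality. We have
$$\Omega:=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}=\frac{J\,x^m}{z_1\cdots z_n}\,\eta_Y.$$

Let $E$ be a $\overline G$-stable prime divisor in a normal embedding of the open orbit of $Y$, and let $v=\operatorname{ord}_E$. By (F5), $\operatorname{ord}_E\eta_Y=-1$. Therefore
$$v(J)+\langle v,\lambda\rangle-\sum_{i=1}^n v(z_i)=1+\operatorname{ord}_E\Omega\ \ge\ 0.\tag{4.1}$$
The inequality holds because a wedge product of logarithmic differentials has at most a simple pole.

**Step 2: one blow-up.** Let $Y'\to Y$ be the normalised blow-up of $\mathfrak m$. Let $E$ be an irreducible component of the exceptional divisor, which is the fibre over $o$. The connected group $\overline G$ acts on $Y'$ and stabilises $E$. Put
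$$v=\operatorname{ord}_E,\qquad c=\min\{v(f):f\in\mathfrak m\}>0.$$

The projectivised tangent cone $C$ of $Y$ at $o$ has dimension $n-1$. So we can choose $z_1,\dots,z_n\in\mathfrak m$ whose linear parts have no common zero on $C$. They generate the invertible sheaf $\mathfrak m\mathcal O_{Y'}$ at every point over $o$. By properness they generate it over a neighbourhood of $o$. In particular, $o$ is an isolated common zero of the $z_i$.

The morphism $[z_1:\dots:z_n]\colon E\to\mathbb P^{n-1}$ is the composite of the finite map $E\to C$ and a linear projection with centre disjoint from $C$. It is therefore finite, and it is surjective because $\dim E=n-1$. This has two consequences:

- No $z_i$, viewed as a section of $\mathfrak m\mathcal O_{Y'}$, vanishes identically on $E$. That is, $v(z_i)=c$ for all $i$.
- The functions $u_i=z_i/z_1$, for $2\le i\le n$, restrict to a transcendence basis of $K(E)$.

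Now
$$\Omega=\frac{dz_1}{z_1}\wedge\frac{du_2}{u_2}\wedge\dots\wedge\frac{du_n}{u_n},\qquad\operatorname{Res}_E\Omega=c\,\Bigl(\frac{du_2}{u_2}\wedge\dots\wedge\frac{du_n}{u_n}\Bigr)\Big|_E.$$
The residue is nonzero because the characteristic is zero. So the $z_i$ are algebraically independent and $\operatorname{ord}_E\Omega=-1$. Identity (4.1) becomes
$$\langle v,\lambda\rangle=nc-v(J).$$

**Step 3: the upper bound.** Let $\vartheta$ be feasible, and put $a_D=m_D+\langle\rho(D),\vartheta\rangle\ge0$. By Theorem A, $\sum a_De_D=\lambda+\pi^*\vartheta$ and $\langle v,\pi^*\vartheta\rangle\le0$. Since $v(x_D)\ge c$, we obtain
$$c\sum_Da_D\ \le\ \sum_Da_D\,v(x_D)\ =\ \langle v,\lambda+\pi^*\vartheta\rangle\ \le\ nc-v(J).$$
Dividing by $c$ and subtracting $|\Delta|$ gives
$$\wp(X)\le d-\frac{v(J)}{c}\le d.\tag{4.2}$$

Suppose that $J(o)\ne0$. Then $(z_1,\dots,z_n)\colon Y\to\mathbb A^n$ is étale at all smooth points near $o$, and it is quasi-finite at $o$. By (F6) it is étale at $o$, so $Y$ is smooth at $o$.

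If $Y$ is singular at $o$, we therefore have $J\in\mathfrak m$. Then $v(J)\ge c$, and (4.2) gives $\wp(X)\le d-1$.

**Step 4: the smooth case.** Suppose that $Y$ is smooth at $o$. Let $W$ be a $\overline G$-stable complement of $\mathfrak m^2$ in $\mathfrak m$, so that $\dim W=n$. Let $R'\subseteq R$ be the subalgebra generated by $W$. It surjects onto every $R/\mathfrak m^k$.

By Krull's intersection theorem, each simple submodule of $R$ embeds in some $R/\mathfrak m^k$, and hence occurs in $R'$. As $R$ is multiplicity-free, $R'=R$. Since $\dim R=n$, the ring $R$ is the polynomial ring on any basis of $W$.

A highest weight vector of $W$ is, up to a scalar, a monomial in the $x_D$. It lies in $\mathfrak m\setminus\mathfrak m^2$, so it is a single $x_D$. Thus $W=\bigoplus_{D\in\Delta}W_D$, where $W_D$ is either zero or the simple module generated by $x_D$. In particular, $W_D$ is homogeneous of degree $[D]$. Put $a_D=\dim W_D$.

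Now let $z_1,\dots,z_n$ be a union of bases of the $W_D$. These are coordinates on $Y$, so their Jacobian is a nonzero constant. An invariant valuation $v$ is constant on $W_D\setminus\{0\}$, because the subspaces $\{v\ge b\}$ are submodules. So (4.1) and (F3) give
$$\Bigl\langle v,\ \sum_Da_De_D-\lambda\Bigr\rangle\le0\qquad\text{for all }v\in\overline{\mathcal V}.$$

By Theorem A(2), $\sum a_De_D-\lambda=\pi^*\vartheta$ for some $\vartheta\in\mathcal T$. Comparing coefficients gives $m_D+\langle\rho(D),\vartheta\rangle=a_D\ge0$. So $\vartheta$ is feasible, and
$$\wp(X)\ge\sum_D(a_D-1)=n-|\Delta|=d.$$
Together with (4.2), this gives $\wp(X)=d$. ∎

**Proof of Theorem B.** (1) Let $X$ be complete. A sum of two effective divisors is principal only if both are zero. So $\bigoplus_{w\ne0}R_w$ is a $\overline G$-stable ideal with quotient $R_0=K$, and it defines a fixed point $o\in Y$.

By the Proposition, $\wp(X)=d$ if $R$ is a polynomial ring in homogeneous variables, and $\wp(X)\le d-1$ otherwise. It is well known that the first case occurs exactly when $X$ is toric; see the Appendix.

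(2) Let $X$ be factorial affine with a fixed point. A unit on $X$ is $G$-semi-invariant and nonzero at the fixed point. It is therefore invariant, and hence constant. Since $\operatorname{Cl}X=0$, we have $Y=X$. The Proposition gives $\wp(X)=d$ if $X$ is an affine space, and $\wp(X)\le d-1$ otherwise. ∎

## Appendix: polynomial Cox rings

The Cox ring of a complete toric variety is a polynomial ring in homogeneous variables [Co]. The converse is also standard, but it is often stated only for projective varieties. We include a proof for complete $X$.

Let $R=K[z_1,\dots,z_n]$ with the $z_i$ homogeneous. The kernel $L$ of the degree map $\mathbb Z^n\to\operatorname{Cl}X$ has rank $\dim X$. Let $Z\subset X$ be the divisor of the section $z_1\cdots z_n$. Then $\mathcal O(X\setminus Z)=K[L]$, and this ring has fraction field $K(X)$.

The derivations $z_i\,\partial/\partial z_i$ have degree zero. They therefore descend to derivations of $\mathcal O_X=(\pi_*\mathcal O)^{\mathbb T}$, which preserve the ideal of $Z$. Their action on $K[L]$ shows that the descended derivations span a space of dimension $\dim X$.

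Since $X$ is complete, its automorphism group scheme is locally of finite type, with Lie algebra the derivations of $\mathcal O_X$ [MO]. Such group schemes and their closed subgroups are smooth in characteristic zero. So the identity component $A$ of the stabiliser of $Z$ is an algebraic group of dimension at least $\dim X$.

By (F2), $A$ acts on each monomial of $K[L]$ by a character. As $A$ acts faithfully on $K(X)$, it embeds in the torus $\operatorname{Hom}(L,K^*)$. Hence $A$ is a torus of dimension $\dim X$ acting faithfully on the normal variety $X$, and $X$ is toric. ∎

## References

- **[ADHL]** I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface, *Cox Rings*, Cambridge Univ. Press, 2015.
- **[BMSZ]** M. Brown, J. McKernan, R. Svaldi, H. Zong, *A geometric characterization of toric varieties*, Duke Math. J. 167 (2018); arXiv:1605.08911.
- **[BP]** P. Bravi, G. Pezzini, *The generalized Mukai conjecture for spherical varieties with a reductive general isotropy group*, arXiv:2501.04405.
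- **[Bra]** L. Braun, *Gorensteinness and iteration of Cox rings for Fano type varieties*, arXiv:1903.07996.
- **[Br97]** M. Brion, *Curves and divisors in spherical varieties*, in: Algebraic Groups and Lie Groups, Cambridge Univ. Press, 1997.
- **[Br07]** M. Brion, *The total coordinate ring of a wonderful variety*, J. Algebra 313 (2007).
- **[Co]** D. Cox, *The homogeneous coordinate ring of a toric variety*, J. Algebraic Geom. 4 (1995).
- **[Ga]** G. Gagliardi, *Luna–Vust invariants of Cox rings and skeletons of spherical varieties*, arXiv:1608.08151.
- **[GH15]** G. Gagliardi, J. Hofscheier, *Gorenstein spherical Fano varieties*, Geom. Dedicata 178 (2015); arXiv:1303.2994.
- **[GH17]** G. Gagliardi, J. Hofscheier, *The generalized Mukai conjecture for symmetric varieties*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1412.6084.
- **[GHP25]** G. Gagliardi, J. Hofscheier, H. Pearson, *The generalised Mukai conjecture for spherical varieties*, arXiv:2502.21155.
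- **[GHP26]** G. Gagliardi, J. Hofscheier, H. Pearson, *Toricness and smoothness criteria for spherical varieties*, arXiv:2601.06376.
- **[Kn]** F. Knop, *The Luna–Vust theory of spherical embeddings*, Proc. Hyderabad Conference on Algebraic Groups, 1991.
- **[Ko]** J. Kollár et al., *Flips and Abundance for Algebraic Threefolds*, Astérisque 211 (1992).
- **[Lu]** D. Luna, *Variétés sphériques de type A*, Publ. Math. IHÉS 94 (2001).
- **[MO]** H. Matsumura, F. Oort, *Representability of group functors, and automorphisms of algebraic schemes*, Invent. Math. 4 (1967).
- **[Pe]** H. Pearson, *The maximum Cox complexity of a Fano-type variety and the Mukai conjecture*, arXiv:2604.25023.
- **[Ro61]** M. Rosenlicht, *Toroidal algebraic groups*, Proc. Amer. Math. Soc. 12 (1961).
- **[Ro63]** M. Rosenlicht, *Questions of rationality for solvable algebraic groups over nonperfect fields*, Ann. Mat. Pura Appl. 61 (1963).
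- **[St]** The Stacks Project Authors, *The Stacks Project*.
- **[Ti]** D. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.
- **[TW]** S. Takagi, K.-i. Watanabe, *On F-pure thresholds*, J. Algebra 282 (2004).
- **[Ve]** A. Vezier, *Equivariant Cox ring*, arXiv:2009.08675.
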